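# Classification of non-Abelian quasilinear systems with conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nonlinear, non-triangular systems $u_t=u_{xx}+F$, $v_t=-v_{xx}+G$ on a free associative algebra that have conservation laws of arbitrarily high order. Here $F$ and $G$ are arbitrary polynomials in $u,v,u_x,v_x$, at most linear in the derivatives. We assume no homogeneity, no bound on the degree and no prescribed scalar limit. Up to point and gauge transformations there are ten normal forms. Two conservation laws of sufficiently high and sufficiently different orders imply infinitely many.

*Keywords:* non-Abelian system, conservation law, formal symmetry, flat connection, Lax representation

## 1. Introduction

### 1.1. Scalar systems

The nonlinear Schrödinger (NLS) system, its derivative versions and the Boussinesq system can all be written as
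$$u_t=u_{xx}+F(u,v,u_x,v_x),\qquad v_t=-v_{xx}+G(u,v,u_x,v_x).$$
For commuting unknowns, Mikhailov, Shabat and Yamilov [1, 2] found all such systems with higher conservation laws. They used necessary conditions obtained by formally diagonalizing the linearized system. Sokolov and Wolf [3] listed the quasilinear systems with a fourth order symmetry, including the inhomogeneous ones.

### 1.2. Non-Abelian systems and conservation laws

Let $\mathcal A$ be the free unital associative algebra over $\mathbb C$ generated by $u,v$ and their $x$-derivatives. Let $D$ be the total $x$-derivative and $\mathcal A_0=\mathbb C\langle u,v\rangle$. The left and right multiplications $L_a,R_a$ generate an algebra $\mathcal E\cong\mathcal A\otimes\mathcal A^{\rm op}$ with the adjoint $(L_aR_b)^*=L_bR_a$. Its derivative-free part is denoted by $\mathcal E_0$. We study the systems
$$
\begin{aligned}
u_t&=u_{xx}+F, & F&=2Au_x+Bv_x+f,\\
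v_t&=-v_{xx}+G, & G&=2Cv_x+Eu_x+g,
\end{aligned}\tag{1}
$$
with arbitrary $A,B,C,E\in\mathcal E_0$ and $f,g\in\mathcal A_0$.

Put $\mathcal T=[\mathcal A,\mathcal A]+\operatorname{Im}D$. A *conservation law* is the class modulo $\mathcal T$ of an element $I$ with $D_tI\in\mathcal T$. Its *order* is the least differential order of a representative. A system is *triangular* if one of its equations involves only its own unknown. Letting all variables commute gives the *scalar limit*.

### 1.3. Earlier classifications

Olver and Sokolov [4, 5] classified homogeneous non-Abelian systems of derivative NLS type with a higher symmetry. Tsuchida and Wadati [6] proved their integrability by non-Abelian gauge transformations. Peroni and Wang [7] recovered seven of them from a homogeneous ansatz for the Lax pair. General results are known for one-component homogeneous equations [8], and general integrability conditions for lattices [9].

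The closest work is that of Adler and Sokolov [10]. They start from one of nine homogeneous scalar systems or families, and impose three requirements on its non-Abelian analog:

1. it is homogeneous with the same weights, including any free parameter in the weights;
2. it has the given scalar limit;
3. every homogeneous scalar density lifts to it.

Comparing finitely many densities, they obtain 18 systems up to scaling and reversal of products, and give a zero curvature representation for each. They also treat the inhomogeneous Kaup–Newell family [10, Example 2], and leave the other inhomogeneous systems open.

Homogeneity makes that problem finite-dimensional. Without it, commutator terms of any degree may occur, and the scalar limit does not detect them. To our knowledge, no classification of the whole class (1) has been given.

## 2. Statement of the problem and main results

We drop requirements 1 and 2, and replace requirement 3 by the existence of two conservation laws.

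By *elementary transformations* we mean:

- scalings, constant shifts of $u,v$, and Galilean transformations;
- the interchange $(u,v,t)\mapsto(v,u,-t)$;
- the involution $\star$, which reverses all products.

One more transformation is needed. Call $\phi\in\mathcal A_0$ a *flat connection* if, for some $\tau\in\mathcal A$,
$$D_t\phi-D\tau-[\phi,\tau]\in\mathbb C. \tag{2}$$
Then the derivations $D+\operatorname{ad}\phi$ and $D_t+\operatorname{ad}\tau$ commute. Taking them as the new $x$- and $t$-derivatives gives a new system on the same algebra, the *twist* by $\phi$. It is again of the form (1), see §3.3. Twisting by $-\phi$ undoes it. A twist preserves $\mathcal T$, the conservation laws and their orders.

For matrices, a twist is conjugation of $u,v$ by a solution of $\Psi_x=-\phi\Psi$. Such transformations were used in [6] and, for the mKdV equation, are discussed in [11].

We use the notation
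$$w=u+v,\qquad \nu=i/\sqrt3,\qquad \mu=1+\nu,\qquad \bar\mu=1-\nu,\qquad M_a=\mu L_a+\bar\mu R_a .$$
Note that $\mu\bar\mu=\mu^2+\bar\mu^2=4/3$.

**Theorem 1.** *For a nonlinear non-triangular system (1) the following are equivalent.*

*(a) It has two conservation laws, of orders $n_1\ge6$ and $n_2>2n_1$.*

*(b) It has conservation laws of arbitrarily high order.*

*(c) A twist and elementary transformations bring it to one of the systems below, possibly with the added terms (3) or (4).*

$$
\begin{array}{lll}
N_1:& u_t=u_{xx}+2uvu, & v_t=-v_{xx}-2vuv;\\
N_2:& u_t=u_{xx}+2wu_x+2v_xu+2[u,vu], & v_t=-v_{xx}+2v_xw+2vu_x+2[v,vu];\\
N_3:& u_t=u_{xx}+2(vu)_x, & v_t=-v_{xx}+2v_xv+2u_x+2[v,u];\\
N_4:& u_t=u_{xx}+2wu_x, & v_t=-v_{xx}+2v_xw;\\
N_5:& u_t=u_{xx}+2(uv+vu)u_x & v_t=-v_{xx}+2v_x(uv+vu)\\
 &\qquad+2v_x(u^2-b^2)+[u,h], &\qquad+2(v^2-e^2)u_x+[v,h];\\
N_6:& u_t=u_{xx}+2uvu_x, & v_t=-v_{xx}+2v_xuv;\\
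N_7:& u_t=u_{xx}+2uv_xu-2uvuvu, & v_t=-v_{xx}+2vu_xv+2vuvuv;\\
N_8:& u_t=u_{xx}+M_vv_x+\nu[u,v], & v_t=-v_{xx}+u_x;\\
N_9:& u_t=u_{xx}+M_wv_x-\frac23w^3, & v_t=-v_{xx}+M_w^*u_x+\frac23w^3;\\
N_{10}:& u_t=u_{xx}+M_vv_x+\nu[u,M_uv], & v_t=-v_{xx}+M_u^*u_x+\nu[v,M_uv].
\end{array}
$$

*In $N_5$ we have $b,e\in\mathbb C$ and $h=2(v^2-e^2)(u^2-b^2)$. The terms that may be added to $(F,G)$, with $k_0,k_1\in\mathbb C$, are*
$$(k_1uvu+k_0u,\ -k_1vuv-k_0v)\quad\text{for }N_1,\ N_6,\ N_7,\text{ and for }N_5\text{ with }b=e=0, \tag{3}$$
$$(k_1w+k_0,\ -k_1w-k_0)\quad\text{for }N_4,\ N_9. \tag{4}$$
*In $N_1$ we take $k_1=0$.*

The terms (3) and (4) are inessential: point transformations depending on $x,t$ remove them (§4.3).

**Theorem 2.** *Up to additive constants, the flat connections of the normal forms, with or without the terms (3), (4), are exactly those in the table.*

| System | Flat connections | Twisted systems in [10] |
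|---|---|---|
| $N_1$ | $0$ | $S_1'$ |
| $N_2$ | $0,\,w$; $\ u,\,v$ | $S_2''$; $S_2'$ |
| $N_3$ | $0,\,v$ | $S_3'$ |
| $N_4$ | $0$; $\ w$ | $S_4'$; $S_4''$ |
| $N_5$ | $0,\,uv+vu$; $\ (v\pm e)(u\pm b)$ | $S_5''(1,2)$; $S_5'(1,2)$, and Example 2 |
| $N_6$ | $0$; $\ uv$; $\ vu$ | $S_5'(0,1)$; $S_5''(0,1)$; $S_5'''(0,1)$ |
| $N_7$ | $0$; $\ uv,\,-vu$ | $S_5'(1,0)$; $S_5''(1,0)$ |
| $N_8$ | $0$ | $B_2'$ |
| $N_9$ | $0$; $\ -\nu w$ | $B_3'$; $B_3''$ |
| $N_{10}$ | $0$; $\ -\nu(\omega u+\omega^2v)$, $\omega^3=1$ | $B_4'$; $B_4''$ |

The signs for $N_5$ are independent. The last column identifies the twists up to scaling and $\star$.

The systems themselves are therefore not new. What is new is that, up to point transformations, they exhaust the infinite-dimensional class (1). In particular:

- The classification of [10] holds in the class (1) without homogeneity. Its Example 2 is the only essential inhomogeneous extension.
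- The scalar systems for which [10] finds no homogeneous analog have no analog of the form (1), of any degree, satisfying (b).
- No nonlinear non-triangular system satisfying (b) has a linear or triangular scalar limit.

The implication (b)⇒(a) is obvious. Section 3 proves (a)⇒(c). Section 4, which does not depend on Section 3, proves (c)⇒(b). Section 5 proves Theorem 2. We use neither the scalar classification nor that of [10].

## 3. Proof of the classification

### 3.1. Auxiliary facts

Let $\xi,\eta,\zeta$ be additional free generators. The derivation $\partial^u_\xi$ sends $u$ to $\xi$ and kills the other generators, and $\partial^v_\eta$ is defined likewise. The operators $a_u,a_v$ are defined by $a_u\xi=\partial_\xi^ua$ and $a_v\eta=\partial_\eta^va$. For $a\in\mathcal A_0$ we call them *Jacobians*. An operator $X$ is a Jacobian in $u$ exactly when all words with the same image under $\xi\mapsto u$ have the same coefficient in $X\xi$. For example, $[u,\xi]$ fails this test, so $[u,u_x]\notin\operatorname{Im}D$.

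The Jacobian of $u^n$ is $\Pi_n(L_u,R_u)$, where $\Pi_n=(L^n-R^n)/(L-R)$. The polynomials $\Pi_n$ and $\Pi_{n+1}$ are coprime, and $\Pi_3=\frac34MM^*$.

An element is *biaffine* if its degree is at most one in $u$ and at most one in $v$. A term $L_aR_b$ is *mixed* if both words $a,b$ are nonempty. Bidegrees refer to $(u,v)$.

**Lemma 1.** *Let $X,X'\in\mathcal E_0$. Let $\Theta$ be at most linear in $u_x,v_x$ and free of higher derivatives. If $D_tX+\Theta=DZ+[X',Z]$, then $X$ is biaffine and $Z=\partial^u_{u_x}X-\partial^v_{v_x}X+Z_0$ with $Z_0\in\mathcal E_0$.*

*Proof.* The terms with second and higher derivatives give the form of $Z$. The terms quadratic in $u_x,v_x$ then give $(\partial^u_\xi)^2X=(\partial^v_\eta)^2X=0$. ∎

**Lemma 2.** *If $f_u+g_v^*=0$ and $f_u$ is biaffine, then*
$$
\begin{aligned}
f&=k_1uvu+k_2(u^2v+vu^2)+k_3u^2+k_4(uv+vu)+k_0u+f_0(v),\\
g&=-k_1vuv-k_2(uv^2+v^2u)-k_3(uv+vu)-k_4v^2-k_0v+g_0(u).
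\end{aligned}\tag{5}
$$

*Proof.* Modulo $\mathbb C[v]$, $f$ is a combination of $uvu,u^2v,vu^2,u^2,uv,vu,u$. The operator $f_u^*$ is a Jacobian in $v$ only if $u^2v,vu^2$ have equal coefficients and $uv,vu$ have equal coefficients. ∎

**Lemma 3.** *Let $y=\alpha uv+\beta vu+\gamma u+\delta v$ with $\alpha\ne0$. Suppose that $y_vX\xi+\kappa[v,y]\xi=h_u\xi$, where $X\in\mathcal E_0$, $h\in\mathcal A_0$ and $\kappa\in\mathbb C$.*

- *If $\kappa=0$, then $h=h_1(u)+h_2(v)$.*
- *If $\kappa\neq0$, then $\alpha=\beta$.*
- *If $y=uv+vu$ and $\kappa=2$, then $h=2v^2u^2+h_1(u)+h_2(v)$.*

*Proof.* Consider words containing $\xi$, modulo the image of $y_v=\alpha L_u+\beta R_u+\delta$. The rule $ua\equiv-\alpha^{-1}(\beta au+\delta a)$ reduces them to words that do not begin with $u$. Reduced words are independent modulo the image. Indeed, a nonzero element of the image has a word beginning with $u$: take, in the top degree part of its preimage, a word with the most initial letters $u$.

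Write $h=h_1(u)+\sum_{j\le J}u^jvh^{(j)}$ with $h^{(J)}\neq0$. If $J\ge1$, the reduced form of $h_u\xi$ contains $\xi u^{J-1}vh^{(J)}$, and nothing else in the equation cancels it. Hence $h=h_1(u)+vh^{(0)}$. The reduced words beginning with $v$ give
$$h^{(0)}_u\xi=\kappa\big((\alpha-\beta)uv\xi+\beta v(u\xi+\xi u)\big)+\dots$$
The omitted terms have lower degree and vanish if $\kappa=0$ or $\gamma=\delta=0$. Since $\xi vu$ is absent, $\kappa(\alpha-\beta)=0$. The other statements follow. ∎

### 3.2. Integrability conditions

We follow the method of [1, 2], with coefficients in $\mathcal E$. Formal symmetries with such coefficients were introduced earlier, see [12]. The commutator terms in our conditions have no scalar counterpart.

Let $\mathbf K$ be the linearization of the right-hand side of (1). The variational derivative $\Gamma$ of a density of order $n$ has order between $n$ and $2n$; the lower bound follows from Euler's identity for homogeneous polynomials. It satisfies $D_t\Gamma+\mathbf K^*\Gamma=0$. Hence its linearization $\mathbf S=\mathbf S^*$ satisfies $\operatorname{ord}(\mathbf S_t+\mathbf S\mathbf K+\mathbf K^*\mathbf S)\le1$.

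There is a formal series $\mathbf T=\left(\begin{smallmatrix}1&T'\\T&1\end{smallmatrix}\right)$, with $T,T'$ of negative order, such that $\mathbf K\mathbf T-\mathbf T_t=\mathbf T\operatorname{diag}(P,Q)$. The first column of this equation reads
$$P=D^2+2AD+F_u+(BD+F_v)T,\qquad T_t+TP=ED+G_u+(-D^2+2CD+G_v)T.$$
It determines $T$ recursively, and the second column determines $T'$.

The diagonal entries of $\mathbf T^*\mathbf S\mathbf T$ have negative order, because the leading terms of $P$ and $P^*$, or of $Q$ and $Q^*$, add up in their equations. So its lower left entry $S$ has the order of $\Gamma$, and
$$\operatorname{ord}(S_t+SP-\tilde PS)\le1,\qquad \tilde P=-Q^*. \tag{6}$$
The leading coefficient $s_0$ of $S$ satisfies $Ds_0=s_0A-C^*s_0$. Comparing differential orders, we see that $s_0$ is constant and $C=A^*$.

Put $\partial=D+A$, $\nabla=D+\operatorname{ad}A$, $J_1=F_v+BA^*$ and $J_2=G_u-EA$. Then
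$$T=\tfrac12E\partial^{-1}+\tfrac12(J_2-DE+A^*E+EA)\partial^{-2}+\dots$$
This and the analogous formula for $T'$ give $P=\partial^2+p_0+p_1\partial^{-1}+\dots$ and $\tilde P=\partial^2+\tilde p_0+\tilde p_1\partial^{-1}+\dots$, where
$$
\begin{aligned}
p_0&=F_u-DA-A^2+\tfrac12BE, & 2p_1&=BJ_2+J_1E,\\
\tilde p_0&=-G_v^*+DA-A^2+\tfrac12B^*E^*, & 2\tilde p_1&=-(EJ_1+J_2B)^*.
\end{aligned}\tag{7}
$$

**Lemma 4.** *Under assumption (a) there exist $\Omega,\chi,\Sigma\in\mathcal E$ such that, with $W=p_0+\Omega$ and $\nabla_t=D_t+\operatorname{ad}\Omega$,*
$$
\begin{aligned}
&D_tA=\nabla\Omega, &&\text{(C1)}\\
&p_0-\tilde p_0=\nabla\chi, &&\text{(C2)}\\
&\nabla_t\chi+2(p_1-\tilde p_1)+[\chi,W]+(\nabla\chi)\chi\in\operatorname{Im}\nabla, &&\text{(C3)}\\
&\nabla_tW=\nabla\Sigma, &&\text{(C4)}\\
&\nabla_t(2p_1+\Sigma)+[\Sigma,W]\in\operatorname{Im}\nabla. &&\text{(C5)}
\end{aligned}
$$
*If $A=B=E=0$ and $f_u$ is constant, then also*
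$$D_t(f_vg_u)\in\operatorname{Im}D. \tag{C6}$$

*Proof.* We have two monic solutions $S_1,S_2$ of (6), of orders $6\le m_1<m_2$. The series
$$\Lambda=(S_1^{-1}S_2)^{1/(m_2-m_1)}=\partial+l_0+l_1\partial^{-1}+\dots$$
satisfies $\Lambda_t=[P,\Lambda]$ up to terms of order $2-m_1\le-4$. The coefficient of $\partial$ gives $\nabla l_0=0$, so $l_0$ is constant and we set it to zero. The next coefficient gives (C1) with $\Omega=2l_1-p_0$. Thus $W=2l_1$, and $\nabla_t$ commutes with $\nabla$.

Write $P+\Omega=\Lambda^2+\theta$ with $\theta=\theta_1\partial^{-1}+\theta_2\partial^{-2}+\dots$. Applying $\nabla_t$ to coefficients, we have $\nabla_t\Lambda=[\theta,\Lambda]$. Hence
$$\nabla_tl_1=-\nabla\theta_1,\qquad \nabla_tl_2=-\nabla\theta_2+[\theta_1,l_1].$$
Since $p_1=\nabla l_1+2l_2+\theta_1$, these are (C4) and (C5) with $\Sigma=-2\theta_1$.

The series $S=S_1\Lambda^{-m_1}=1+\frac12\chi\partial^{-1}+\dots$ satisfies $S_t=\tilde PS-SP$ up to terms of order $1-m_1$. The coefficients of $\partial^0$ and $\partial^{-1}$ give (C2) and (C3).

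In the last case $P=D^2+f_u+\frac12f_vg_uD^{-2}+\dots$. Then $l_1,l_2$ are constants, which we remove by adding powers of $\Lambda^{-1}$. The coefficients of $D^{-2}$ and $D^{-3}$ give $4l_3=f_vg_u+\text{const}$ and $D_tl_3\in\operatorname{Im}D$. ∎

By (C2), $\chi\in\mathcal E_0$. By Lemma 1, applied to (C1) and (C3), both $A$ and $\chi$ are biaffine.

In the scalar limit, where we keep the same letters, (C2) gives $\chi_u=E_v$ and $\chi_v=B_u$. The derivative-free parts of (C2) and (C3) then give
$$f_u+g_v=0,\qquad 2(Bg_u+Ef_v)+E_vf+B_ug=0\qquad\text{(scalar limit)}. \tag{8}$$

### 3.3. Reduction by a twist

Let the mixed part of $A$ be $\kappa_1L_uR_v+\kappa_2L_vR_u$. The terms of (C1) linear in $u_x$ give
$$\partial^u_{2A\xi}A+\partial^v_{E\xi}A-[A,\partial^u_\xi A]=\partial^u_\xi\Omega_0,\qquad \Omega_0\in\mathcal E_0 .$$
On the left, the only contribution with left word $v^2$ and with $\xi$ in the right word is $\kappa_2^2L_{v^2}R_{[u,\xi]}$. Hence $\kappa_2=0$. The terms linear in $v_x$ give $\kappa_1=0$ in the same way.

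After a Galilean transformation, $A=L_{\rho_1}-R_{\rho_2}$ with $\rho_1,\rho_2$ free of constant terms. By (C1), $\Omega$ has no mixed part either, and $\rho_1,\rho_2$ are flat connections.

By Lemma 1, any flat connection $\phi$ is biaffine, and $\tau=\phi_uu_x-\phi_vv_x+s$ with $s\in\mathcal A_0$. Expressing $D$ through $D+\operatorname{ad}\phi$, we find that the twist has the form (1), with $A$ replaced by $A-L_\phi+R_\phi$. Twisting by $\rho_2$, we may therefore assume that
$$A=L_\rho,\qquad \Omega=L_\sigma,\qquad \rho=\alpha uv+\beta vu+\gamma u+\delta v .$$
The interchange followed by $\star$ and $x\mapsto-x$ preserves this form. We use it whenever we appeal to the symmetry between $u$ and $v$.

For such a system, the terms of (2) linear in $u_x,v_x$ give
$$\phi_u(2\rho\xi)+\phi_v(E\xi)-[\phi,\phi_u\xi]=s_u\xi,\qquad \phi_u(B\eta)+\phi_v(2\eta\rho)+[\phi,\phi_v\eta]=s_v\eta. \tag{9}$$
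Differentiating the first equation in $u$, we see that
$$\phi_u\big((\rho_u\zeta)\xi\big)+\tfrac12\partial_\zeta^u(\phi_vE\xi)-(\phi_u\zeta)(\phi_u\xi)\quad\text{is symmetric in }\xi,\zeta. \tag{10}$$
If the $v$-equation is free of $u$, then (10) gives $\phi_u=0$ and (9) gives $s_u=0$, so every twist is triangular. If the system is linear, then (10) and its symmetric counterpart force $\phi$ to be constant. Since twists are invertible, our reduced system is still nonlinear and non-triangular.

For $\phi=\rho$ put $\sigma=\rho_uu_x-\rho_vv_x+\rho^2+h$. Then (C1) becomes
$$\rho_v(E\xi)+2\beta[v,\rho]\xi=h_u\xi,\qquad \rho_u(B\eta)+2\beta\eta[\rho,u]=h_v\eta,\qquad \rho_uf+\rho_vg=[\rho,h]. \tag{11}$$
Twisting by $\rho$ and applying $\star$ gives a system of the same form, with $\rho$ replaced by $\rho^\star$. We call this operation the *flip*.

### 3.4. Quadratic $\rho$: the systems $N_5$ and $N_6$

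By a flip we may assume $\alpha\ne0$. Lemma 3 and (11) give $\beta=0$ or $\beta=\alpha$. After elementary transformations, $\rho=uv$ or $\rho=uv+vu$. In the scalar limit $vf+ug=0$ and $f_u+g_v=0$, so $f=uk(uv)$ and $g=-vk(uv)$ for some polynomial $k$.

If $\rho=uv$, Lemma 3 gives $L_uE=h_{1,u}$ and $R_vB=h_{2,v}$. Hence $B=E=0$ and $h$ is constant.

If $\rho=uv+vu$, then $h=2v^2u^2+h_1(u)+h_2(v)$ and
$$B=2R_{u^2}+B_0,\qquad E=2L_{v^2}+E_0,\qquad (L_v+R_v)B_0=h_{2,v},\qquad (L_u+R_u)E_0=h_{1,u}.$$
In the scalar limit $W=4vu_x+W_0$ with $W_0=f_u+\frac12BE+h$. The terms $u_x^2$ in (C4) give $W_{0,uu}=4E$, that is,
$$f_{uuu}+u^2E_0''+6uE_0'+\tfrac12B_0E_0''=0 .$$
At $v=0$ the first term vanishes, and the highest power of $u$ shows that $E_0$ is constant. Since $h_1$ is determined by its scalar limit, the operator $E_0$ is constant too. The same holds for $B_0$. Write $B_0=-2b^2$ and $E_0=-2e^2$. The derivative-free part of (C4) in the scalar limit is then $k\,(e^2u^2-b^2v^2)=0$.

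In both cases our system differs from $N_6$ or $N_5$ only by derivative-free terms $\hat f,\hat g$. Those two systems satisfy (C1)–(C4), by §4 and Lemma 4. Subtracting their conditions from ours and using Lemma 1, we find that
$$\rho_u\hat f+\rho_v\hat g=0,\qquad \hat f_u+\hat g_v^*=0,\qquad \hat f_u\ \text{is biaffine}.$$
So $\hat f,\hat g$ have the form (5). The scalar limit gives $k_3=k_4=0$ and $f_0=g_0=0$. The coefficient of $vu^2v$ in the first relation gives $k_2=0$. Only the terms (3) remain, and for $N_5$ they vanish unless $b=e=0$.

### 3.5. Linear $\rho$: the systems $N_2$, $N_3$ and $N_4$

Let $\rho=\gamma u+\delta v$ and put $N=\chi+2(L_\rho-R_\rho)$, which is biaffine. Condition (C2) splits into
$$(\partial^u_\xi B)\eta=(\partial^v_\eta N)\xi,\qquad (\partial^v_\eta E)\xi=(\partial^u_\xi N)^*\eta, \tag{12}$$
$$f_u+g_v^*+\tfrac12(BE-B^*E^*)=[L_\rho,N]. \tag{13}$$
Moreover,
$$W=2\gamma R_{u_x}-2\delta L_{v_x}+\partial^v_{v_x}N+f_u+\tfrac12BE+L_h. \tag{14}$$
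These formulas also hold for $\rho=0$, with $h=0$. If $\rho\neq0$, we may take $\rho=w$ or $\rho=v$.

In both cases below, $W\equiv Y$ modulo $\operatorname{Im}\nabla$ for some $Y\in\mathcal E_0$. Thus $\nabla_tY\in\operatorname{Im}\nabla$ and $Y$ is biaffine. If $Y=L_y+R_{y'}$, this condition splits, modulo constants, into
$$D_ty+[\sigma,y]\in\operatorname{Im}(D+\operatorname{ad}\rho),\qquad D_ty'\in\operatorname{Im}D.$$
We call these the left and right conditions.

#### The case $\rho=w$

By (11), $E=h_u$, $B=h_v$ and $f+g=[w,h]$. By (12), $\partial^u_\xi\partial^v_\eta h$ is independent of both $u$ and $v$. Hence, up to constants,
$$h=c_1uv+c_2vu+h_1(u)+h_2(v),\qquad N=c_1R_w+c_2L_w,$$
$$Y=f_u+\tfrac12BE+L_h+(2-c_2)L_{[u,v]}.$$

The operator $Y$ has no mixed part $\kappa_1L_uR_v+\kappa_2L_vR_u$. To see this, take the terms of $\nabla_tY\in\operatorname{Im}\nabla$ with left word $v$ and with $u_x$ in the right word. They show that $\kappa_2L_w$ is a Jacobian in $u$, so $\kappa_2=0$. Symmetrically, $\kappa_1=0$.

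Next we show that $h_1,h_2$ are affine. Suppose $n=\deg h_1\ge2$. Since $Y$ has no terms of bidegree $(n,0)$, the polynomial $\frac12(c_1L+c_2R)\Pi_n+L^n$ is a multiple of $\Pi_{n+1}$. Hence $(c_1,c_2)=(0,2)$ and $f$ contains $u^{n+1}$. In the scalar limit $f=-g$ is a function of $w$, and (8) reads $f'(w)(h_u-h_v)=0$. Therefore $h=2vu+u^2+v^2$ plus an affine function of $w$.

As $Y$ has no mixed terms, $L_uR_v$ has coefficient $-\frac12$ in $f_u$. By (13), $g_v^*$ does not contain $R_{u^2}$. So $u^2v$ has coefficient $-\frac12$ in $f+g$. Its coefficient in $[w,h]$ is $-1$, a contradiction.

Thus $h=c_1uv+c_2vu+\alpha_1u+\alpha_2v$, and $f_u,g_v$ are biaffine. The relation $f+g=[w,h]$ gives
$$f=[u,h]+p,\qquad g=[v,h]-p,\qquad \deg p\le2 .$$
The absence of mixed terms in $Y$ now means $c_1(c_1+2)=c_2(c_2-2)=0$. The flip replaces $h$ by $(h+2[u,v])^\star$, so it exchanges $(c_1,c_2)=(-2,2)$ and $(0,0)$. Three cases remain.

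*Case $(-2,0)$.* Here $y'=-2[u,v]$ plus affine terms. After an integration by parts, the terms of $D_t[u,v]$ made of the letters $u_x,u,v$ are $2(u_xvu-vuu_x)$. This violates the right condition.

*Case $(0,2)$.* Shifts remove $\alpha_1,\alpha_2$. Then (13) reduces to $p_u=p_v^*$, so $p$ is a polynomial in $w$ by Lemma 2. In the scalar limit $Y=4uv+p'(w)$, and the derivative-free part of (C4) is $4(v-u)p=0$. We obtain $N_2$.

*Case $(0,0)$.* Lemma 2 and $f+g=(\alpha_2-\alpha_1)[u,v]$ give $\alpha_1=\alpha_2$ and $f=-g=k_2w^2+k_1w+k_0$. Up to constants, $y'=k_2w$ and $y=2[u,v]+(k_2+\alpha_1)w$. Since $D_tw\equiv[w,u_x-v_x]$ modulo $\operatorname{Im}D$, the right condition gives $k_2=0$. At $v=0$ the left condition gives $\alpha_1[u,u_x]\in\operatorname{Im}D$, so $\alpha_1=0$. We obtain $N_4$ with (4).

#### The case $\rho=v$

Now $h=h(u)$, $E=h_u$ and $g=[v,h]$. The polynomial $h$ is not constant, since the system is non-triangular. Equations (12)–(14) give
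$$B=b_1L_u+b_2R_u+B_0(v),\qquad f_u=R_h-L_h-\tfrac12(B-B^*)E,\qquad Y=R_h+\tfrac12B^*E .$$
If $n=\deg h\ge2$, biaffinity of $Y$ requires $R^n+\frac12(b_1R+b_2L)\Pi_n=0$. This fails at a nonzero root of $\Pi_n$. So we may take $h=2u$. Biaffinity then gives $B_0=b_3L_v+b_4R_v+b_0$.

Since $f_u$ is a Jacobian, $b_2=b_1+2$ and $f=(b_3-b_4)[u,v]+f_0(v)$. By (8), $f_0$ is constant. Up to constants, $y=b_2u+b_4v$ and $y'=b_2u+b_3v$.

The right condition gives $b_2\in\{0,2\}$ and $b_2(b_3-b_4)=2b_3$. The left condition at $u=0$ gives $b_2(b_3-b_4)=-2b_4$. Hence $b_3=b_4=0$. A shift of $u$ removes $b_0$.

If $b_2=2$, the scalar limit of (C4) gives $f_0=0$, and we obtain $N_3$.

If $b_2=0$, then $W=-2\nabla(L_v+R_v)$, $\Sigma=-2\nabla_t(L_v+R_v)$ and $2p_1=4R_{u_x}$. The right part of (C5) requires $v_{tt}-2[v_x,v_t]\in\operatorname{Im}D+\mathbb C$. At $v=0$ this expression equals $4[u_x,u]$ modulo $\operatorname{Im}D$, a contradiction.

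### 3.6. The case $\rho=0$ with $N$ not affine: the system $N_7$

From now on $A=0$ and $Y=f_u+\frac12BE$. Let $N_{11}(u,v)\ne0$ be the bilinear part of $N$. By (12), it is a Jacobian in $u$ and its adjoint is a Jacobian in $v$. Lemma 2 gives $N_{11}=(2c_1uvu+c_2(u^2v+vu^2))_u$. Hence
$$
\begin{aligned}
B\eta&=2c_1u\eta u+c_2(u^2\eta+\eta u^2)+b_1u\eta+b_2\eta u+B_0(v)\eta,\\
E\xi&=2c_1v\xi v+c_2(v^2\xi+\xi v^2)+e_1\xi v+e_2v\xi+E_0(u)\xi.
\end{aligned}\tag{15}
$$
We have $W\equiv N_{11}(u,v_x)+Y$ modulo $\operatorname{Im}D$. After an integration by parts, the terms of (C4) quadratic in first derivatives give
$$(\partial^u_\xi)^2Y=-N_{11}(\xi,E\xi),\qquad (\partial^v_\eta)^2Y=-N_{11}(B\eta,\eta). \tag{16}$$

Each equation determines the part of $Y$ of bidegree $(2,2)$. By the first, one of the two words in each of its mixed terms is $u$; by the second, it is $v$. So these terms vanish, which forces $c_2=0$. Scale to $c_1=1$, so that $N_{11}=2(L_{uv}+R_{vu})$.

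For $n\ge3$ the expression $(\partial_\xi^u)^2u^n$ contains words beginning with $u$, whereas $\xi E_0(u)\xi$ does not. Thus (16) makes $E_0$ constant, and likewise $B_0$. The part of $f_u\zeta$ of bidegree $(1,2)$ is
$$-b_1(uv^2\zeta+\zeta vuv+uv\zeta v)-b_2(\zeta v^2u+vuv\zeta+v\zeta vu).$$
Hence $b_1=b_2$, and symmetrically $e_1=e_2$. Shifts remove these four constants.

In the scalar limit write $f=H_v$ and $g=-H_u$, with $H=\sum H_{ij}u^iv^j$. By (16), $H_{uv}=-6u^2v^2-3E_0u^2-3B_0v^2$ plus biaffine terms. Equation (8) becomes
$$2(j^2-i^2)H_{ij}+(j+2)(j+1)E_0H_{i,j+2}-(i+2)(i+1)B_0H_{i+2,j}=0 .$$
For $(i,j)=(3,1)$ and $(1,3)$ this gives $E_0=B_0=0$. Then $H$ is a polynomial in $uv$.

By (13), (16) and Lemma 2, our system differs from $N_7$ by terms (5), and the scalar limit leaves only $k_0,k_1,k_2$. The mixed part of $Y$ is $k_2(L_uR_v+L_vR_u)$. The derivative-free part of (C4) then contains $-2k_2L_{uvuvu}R_v$, so $k_2=0$. We obtain $N_7$ with (3).

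### 3.7. The case $\rho=0$ with $N$ affine: the systems $N_1$, $N_8$, $N_9$ and $N_{10}$

Now (15) holds with $c_1=c_2=0$. We have $D_tY\in\operatorname{Im}D$ and
$$f_u=Y-\tfrac12BE,\qquad g_v=\tfrac12EB-Y^*. \tag{17}$$
Let $m=\deg B_0$ and $n=\deg E_0$, with degree $0$ for the zero operator. Denote the leading parts by $B_m,E_n$.

**Lemma 5.** *Suppose that $A=0$ and the system is nonlinear. If $X\in\mathcal E_0$ and $D_tX\in\operatorname{Im}D$, then $X$ is biaffine and has no mixed part.*

*Proof.* Biaffinity is Lemma 1. Suppose that the mixed part $\kappa_1L_uR_v+\kappa_2L_vR_u$ is nonzero. The mixed part of $\kappa_1(L_fR_v+L_uR_g)+\kappa_2(L_gR_u+L_vR_f)$ must vanish, so $f,g$ are affine.

Moreover, $\kappa_1L_uR_{E\xi}+\kappa_2L_{E\xi}R_u$ is the mixed part of $\partial^u_\xi Z_0$. The only mixed monomial of $Z_0$ that can contain $u$ is therefore $L_uR_u$, so $E$ is constant. Likewise $B$ is constant. The system is then linear. ∎

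Thus $Y=L_y+R_{y'}$, and for some $Z\in\mathcal A_0$
$$y_vE=Z_u,\qquad y_uB=Z_v,\qquad y_uf+y_vg\in\mathbb C. \tag{18}$$
The same holds for $y'$.

#### (i) $Y$ is not affine

Let $\alpha uv+\beta vu\neq0$ be the bilinear part of $y$ or $y'$. By Lemma 3, or its image under $\star$, we have $Z=Z_1(u)+Z_2(v)$. So $B=B_0$ and $E=E_0$, and
$$(\alpha L+\beta R)E_n\in\mathbb C\,\Pi_{n+2},\qquad (\beta L+\alpha R)B_m\in\mathbb C\,\Pi_{m+2}. \tag{19}$$

Suppose $mn=0$. Then the bilinear part of $Y$ is a Jacobian without mixed terms, so it equals $k(L_{uv}+R_{vu})$ with $k\ne0$. Now (19) gives $B=E=0$, and (5) holds with $k_2=0$. Shifts remove $k_3,k_4$, and (18) gives $f_0=g_0=0$. We obtain $N_1$ with (3).

Suppose $m,n\ge1$. If $n\ge2$, the terms of (17) of bidegree $(n,m)$ make $E_n$ a multiple of $\Pi_{n+1}$. This contradicts (19). So $n=1$, and likewise $m=1$. By (19), elementary transformations give $B=M_v$ and $E=M_u^*$.

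By (18), both $y$ and $y'$ are affine functions of $y_0=M_uv$. The operator $f_u$ in (17) is then a Jacobian only for $Y=\frac12M^*_{y_0}+c$ with $c\in\mathbb C$. Hence
$$f=\nu[u,y_0]+cu+f_0(v),\qquad g=\nu[v,y_0]-cv+g_0(u).$$
In the scalar limit (18) gives $f_0=g_0=0$. The derivative-free part of $2p_1+\Sigma$ is $\frac43(u^3+v^3)$ up to a constant, so (C5) gives $c=0$. We obtain $N_{10}$.

#### (ii) $Y$ is affine and $N$ is not constant

Up to a constant, $N=N'(u)+N''(v)$ with $N'=e_1R_u+e_2L_u$ and $N''=b_1R_v+b_2L_v$. By symmetry assume $N''\neq0$. Define $r\zeta=(\partial^v_\zeta B_0)v_x$. At $u=0$, condition (C3) gives
$$rE+r^*E^*+N'(B_0v_x)+N''DN''\in\operatorname{Im}D. \tag{20}$$
The last term is not a total derivative, because it contains $b_2^2L_{vv_x}+b_1^2R_{v_xv}$.

If $N'=0$, then (20) requires $E_0(0)\ne0$. By (17), $B_0$ is then a Jacobian plus an affine operator. So $r\in\operatorname{Im}D$, contradicting (20). Thus $N'\neq0$. Also $m\ge1$, since for constant $B_0$ the first three terms of (20) are total derivatives. Symmetrically, $n\ge1$.

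The terms of $g_v$ of bidegree $(0,m+1)$ show that $(e_2L+e_1R)B_m$ is a multiple of $\Pi_{m+2}$. If $m+n\ge3$, the terms of bidegree $(n,m)$ make $B_m$ a multiple of $\Pi_{m+1}$, which is impossible. Hence $m=n=1$. The terms of $f_u$ of bidegree $(2,0)$ show that $(b_1L+b_2R)E_1$ is a multiple of $\Pi_3$. Applying $\star$ if necessary, we get
$$B=\kappa_1M_u+\kappa_3K_v+b_0,\qquad E=\kappa_2M_u^*+\kappa_4K_v^*+e_0,\qquad K\in\{M,M^*\},\quad \kappa_i\ne0 .$$

The bilinear part of $BE$ must be a Jacobian in $u$. Comparing $uv\zeta$ with $\zeta vu$ gives $K=M$. Comparing $vu\zeta$ with $v\zeta u$ gives $\kappa_1\kappa_4=\kappa_2\kappa_3$. Comparing $L_{vv_x}$ with $L_{v_xv}$ in (20) gives $\kappa_1^2=\kappa_3\kappa_4$. After scaling, all $\kappa_i$ equal $1$.

Neither $M_v$ nor $M_u^*$ is a Jacobian, so (18) makes $Y$ a constant $k_1$. The linear part of (17) gives $b_0=e_0$, which a shift removes. Now
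$$f=-\tfrac23w^3+k_1w+f_0(v),\qquad g=\tfrac23w^3-k_1w+g_0(u).$$
Equation (8) reads $2w(f_0'+g_0')+f_0+g_0=0$. Setting $w=0$ gives $g_0(u)=-f_0(-u)$. Dividing by $w$ and setting $w=0$ again gives $f_0'=0$. We obtain $N_9$ with (4).

#### (iii) $Y$ is affine and not constant, and $N$ is constant

Here $B=B_0(v)$ and $E=E_0(u)$. If the linear parts of $y,y'$ were independent, (18) would make $f,g$ constant. Then $BE=2Y$ would be affine and depend on both $u$ and $v$, which is impossible. So
$$2Y=a'L_\ell+aR_\ell+\text{const},\qquad (a,a')\neq(0,0),$$
where we may take $\ell=v$ or $\ell=w$.

Let $\ell=v$. Then $g$ is constant and $EB=2Y^*$. After scaling, $E=1$, $B=aL_v+a'R_v+\text{const}$ and $f=\frac12(a-a')[u,v]+f_0(v)$. By (8), $f_0$ is constant. We have
$$2\Sigma=a'L_{u-v_x}+aR_{u-v_x},\qquad 2p_1+\Sigma\equiv\tfrac12(aL_u+a'R_u)\pmod{\operatorname{Im}D}.$$
The left part of (C5) is $2au_t+a'^2[u-v_x,v]\in\operatorname{Im}D+\mathbb C$. The coefficient of $[u,v]$ gives $a^2-aa'+a'^2=0$. Up to $\star$ and scaling, $(a,a')=(\mu,\bar\mu)$. The scalar limits of (C4) and (C5) give $g=f_0=0$, and a shift yields $N_8$.

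Let $\ell=w$. By (18), $B$ and $E$ are Jacobians and $f+g$ is constant. In the scalar limit $f$ is a function of $w$, hence so is $B(v)E(u)$. This product is therefore constant, and so is the operator $BE$. By (17), $a=a'$. Equation (8) then shows that $B=E$ is constant. Now $p_1=0$ and $D_t\Sigma\in\operatorname{Im}D$. So (C5) requires $[u_x-v_x,w]\in\operatorname{Im}D$, which is false.

#### (iv) $Y=c$ and $N$ are constant

We show that this case does not occur.

If $BE\ne0$, then (17) gives $B=\varphi(v)_v$ and $E=\psi(u)_u$ for some polynomials $\varphi,\psi$. In the scalar limit $f=cu-\frac12\varphi'\psi+f_0(v)$ and $g=-cv+\frac12\psi'\varphi+g_0(u)$. Equation (8) becomes
$$\tfrac12\Big(\varphi\frac{\psi''}{\psi'}-\psi\frac{\varphi''}{\varphi'}\Big)+\frac{g_0'}{\psi'}+\frac{f_0'}{\varphi'}=0 .$$
Its mixed derivative gives $(\varphi''/\varphi')'/\varphi'=(\psi''/\psi')'/\psi'$. Both sides are constant and tend to zero at infinity. Hence $\varphi''=\psi''=0$, and then $f_0''=g_0''=0$. The system is linear.

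If $BE=0$, then $f=cu+f_0(v)$ and $g=-cv+g_0(u)$. By symmetry let $B=0$. Then $f_0$ is not constant, because the system is non-triangular.

Suppose $E\ne0$. By (8), the scalar limit of $E$ vanishes. By (C5), Lemma 5 applies to $2p_1=f_{0,v}E$. Hence $E$ is a multiple of $L_u-R_u$ and $f_0$ is affine. Now (C5) requires $u_t\in\operatorname{Im}D+\mathbb C$, which is false.

Suppose $E=0$. Then $g_0$ is not constant either. By (C6), Lemma 5 applies to $f_{0,v}g_{0,u}$. Since the system is nonlinear, one of $f_0,g_0$, say $f_0$, is quadratic and the other is affine. Now (C6) requires $v_t\in\operatorname{Im}D+\mathbb C$, which is false.

This proves (a)⇒(c). ∎

## 4. Lax representations and conservation laws

For each normal form we give a monic operator $\mathcal L$ of order $d$ with coefficients in $\mathcal A$ that satisfies a Lax equation. The residue of a commutator lies in $\mathcal T$. Hence the elements $\operatorname{res}\mathcal L^{j/d}$ are conserved densities, as in the classical theory [13].

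### 4.1. Systems of NLS type

For $N_1,\dots,N_7$ take the following data.

| System | $\rho$ | $h$ | $U$ | $V$ |
|---|---|---|---|---|
| $N_1$ | $0$ | $0$ | $u$ | $v$ |
| $N_2$ | $w$ | $2vu$ | $u$ | $v$ |
| $N_3$ | $v$ | $2u$ | $u$ | $1$ |
| $N_4$ | $w$ | $0$ | $u_x$ | $1$ |
| $N_5$ | $uv+vu$ | $2(v^2-e^2)(u^2-b^2)$ | $u_x+(v-e)(u^2-b^2)$ | $v+e$ |
| $N_6$ | $uv$ | $0$ | $u_x$ | $v$ |
| $N_7$ | $0$ | $0$ | $u$ | $v_x-vuv$ |

In each case the identities (11) hold. They mean that $\rho_t=\sigma_x+[\rho,\sigma]$ with $\sigma=\rho_uu_x-\rho_vv_x+\rho^2+h$. Substitution also gives
$$
\begin{aligned}
U_t&=U_{xx}+2\rho U_x+(2\rho_vv_x-h+2UV)U,\\
V_t&=-V_{xx}+2V_x\rho+V(2\rho_uu_x+h-2UV).
\end{aligned}
$$
The longest check is the first equation for $N_5$. There the terms linear in $v_x$ cancel by the identity
$$[u,\{v,v_x\}]+[v,\{u,v_x\}]+[v_x,\{u,v\}]=0,$$
where braces denote anticommutators. The terms linear in $u_x$ cancel by $[v,\rho]=[v^2,u]$.

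Adjoin an invertible $\Psi$ with $\Psi_x=-\rho\Psi$ and $\Psi_t=-\sigma\Psi$. The equations above say that $(\Psi^{-1}U,V\Psi)$ solves $N_1$. The standard Lax equation of $N_1$ therefore becomes
$$\mathcal L_t=[\mathcal L,\ D^2+2VU],\qquad \mathcal L=D+V(D+\rho)^{-1}U,$$
and $\Psi$ has dropped out.

### 4.2. Systems of Boussinesq type

We use the equation
$$\nu\mathcal L_t=[P_q,\mathcal L],\qquad \mathcal L=D^3+3qD+p,\qquad P_q=D^2+2q. \tag{21}$$
For $N_8$ it holds with $q=v/6$ and $p=(\nu u+\bar\mu v_x)/4$, as in [10].

For the other two systems, note that the identity $\nu(D-a)_t=P_{q+a_x}(D-a)-(D-a)P_q$ is equivalent to
$$\nu a_t=a_{xx}+2a_xa+2q_x+2[q,a]. \tag{22}$$
Put $z=u-v$ and $a=\nu w$.

The system $N_9$ reads
$$w_t=z_{xx}+(w^2)_x-\nu[w,z_x],\qquad z_t=w_{xx}-\{w,z_x\}+\nu[w,w_x]-\tfrac43w^3 .$$
Take $q=-\frac16(z+3\nu w)_x$ and $p=-(a_{xx}+2a_xa+aa_x+a^3+3qa)$. Then $\mathcal L$ is divisible on the right by $D-a$. Substitution gives (22) and $\nu q_t=-q_{xx}+\frac23p_x$. By the latter, $\nu\mathcal L_t-[P_q,\mathcal L]$ has order at most zero. By (22), it is divisible on the right by $D-a$. Hence it vanishes.

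For $N_{10}$, equation (22) holds with $q=\frac16\big(M_uv-(z+3\nu w)_x\big)$. Let $\varepsilon=e^{2\pi i/3}$. The substitution $(u,v)\mapsto(\varepsilon^2u,\varepsilon v)$ preserves the system and sends $q$ to $q+a_x$. Let $a',a''$ be the successive images of $a$. Then $\mathcal L=(D-a'')(D-a')(D-a)$ satisfies (21).

### 4.3. Orders of the densities and the added terms

In the scalar limit our densities come from the classical Kaup–Broer or Boussinesq densities, whose orders are unbounded. The substitution is $\Phi=(UV,\ \rho-V_x/V)$ in §4.1 and $\Phi=(q,p)$ in §4.2. In each case the leading terms show that the linearization $\Phi'$ is invertible as a matrix pseudodifferential operator with rational coefficients.

Under the substitution, the linearized variational derivative $\mathbf S$ of a density becomes $\Phi'^*\mathbf S\Phi'$ plus an operator whose order is bounded in terms of $\Phi$ alone. So the orders remain unbounded. Passing to the scalar limit cannot raise an order, so the non-Abelian conservation laws have unbounded order too.

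The added terms arise as in the scalar case [3]. For the systems in (3), the system and $\mathcal L$ are invariant under $(u,v)\mapsto(cu,v/c)$. Taking $c=e^{\kappa x+\lambda t}$ and making a Galilean transformation produces the terms (3).

For the systems in (4), the system and $\mathcal L$ are invariant under $(u,v)\mapsto(u+c,v-c)$. Taking $c=\kappa x+\lambda t$ produces the terms (4).

In both cases the densities remain free of $x,t$ and keep unbounded orders. This proves (c)⇒(b) and completes the proof of Theorem 1. ∎

## 5. Flat connections of the normal forms

To prove Theorem 2, write $\phi=\alpha uv+\beta vu+\gamma u+\delta v$. We use (9), (10) and the symmetric counterpart of (10). None of these involves $f$ or $g$.

For $N_5$, $N_6$ and $N_7$, the terms of degree two in $v$ in (10) restrict $(\alpha,\beta)$. The terms of degree zero, in (10) and its counterpart, determine $\gamma^2$ and $\delta^2$:

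- $N_5$: $\alpha=\alpha^2=\alpha\beta$, $\ \beta=\beta^2$, $\ \gamma^2=e^2(\beta-\alpha)$, $\ \delta^2=b^2(\beta-\alpha)$.
- $N_6$: $\alpha=\alpha^2$, $\ \beta=\beta^2$, $\ \alpha\beta=0$, $\ \gamma=\delta=0$.
- $N_7$: $\alpha=\alpha^2$, $\ \beta=-\beta^2$, $\ \alpha\beta=0$, $\ \gamma=\delta=0$.

For the other systems the terms of degree two give $\alpha=\beta=0$. The remaining conditions are:

- $N_1$ and $N_8$: $\gamma=\delta=0$.
- $N_2$ and $N_4$: $\gamma^2=\gamma$, $\ \delta^2=\delta$.
- $N_3$: $\gamma=0$, $\ \delta^2=\delta$.
- $N_9$ and $N_{10}$: $\gamma^2=-\nu\delta$, $\ \delta^2=-\nu\gamma$.

For $N_4$ and $N_9$, equality of the mixed derivatives of $s$ in (9) adds $\gamma=\delta$. This leaves exactly the entries of the table in Section 2.

Conversely, each nonzero entry is flat.

- For $N_2,\dots,N_7$, equation (2) holds with $\tau=\phi_uu_x-\phi_vv_x+\phi^2+h$, where $h$ is taken from §4.1. There are two exceptions. For $\phi=-vu$ in $N_7$, replace $\phi^2$ by $-\phi^2$. For $\phi=(v+\gamma)(u+\delta)$ in $N_5$, add $-4\gamma\delta\phi$.
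- For $N_9$ and $N_{10}$, equation (22) says that $-a$ is flat. For $N_{10}$ the same holds for $-a'$ and $-a''$.

Finally, the terms (3) do not change $(uv)_t$ or $(vu)_t$, and the terms (4) do not change $w_t$. ∎

## 6. Conclusion and open problems

We have classified the non-Abelian systems (1) with higher conservation laws, in all degrees and with no assumption on the scalar limit. The first integrability condition shows that the coefficient of $u_x$ consists of a left and a right flat connection. A twist removes one of them, and the remaining conditions leave ten normal forms. The several non-Abelian versions of one scalar system are all twists of a single normal form and of its image under $\star$.

The result does not cover systems nonlinear in the first derivatives, rational systems, or systems with noncommuting constant coefficients. It also leaves out the linearizable systems that have higher symmetries but no higher conservation laws. For these, the formal symmetry and its consequences should still be available, but (C2) and (C3) are not. Their classification without homogeneity is not settled here.

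## References

1. A.V. Mikhailov, A.B. Shabat, Theor. Math. Phys. **62** (1985) 107–122.
2. A.V. Mikhailov, A.B. Shabat, R.I. Yamilov, The symmetry approach to the classification of non-linear equations. Complete lists of integrable systems, Russian Math. Surveys **42**:4 (1987) 1–63.
3. V.V. Sokolov, T. Wolf, A symmetry test for quasilinear coupled systems, Inverse Problems **15** (1999) L5–L11.
4. P.J. Olver, V.V. Sokolov, Integrable evolution equations on associative algebras, Commun. Math. Phys. **193** (1998) 245–268.
5. P.J. Olver, V.V. Sokolov, Non-abelian integrable systems of the derivative nonlinear Schrödinger type, Inverse Problems **14** (1998) L5–L8.
6. T. Tsuchida, M. Wadati, Complete integrability of derivative nonlinear Schrödinger-type equations, Inverse Problems **15** (1999) 1363–1373.
7. E. Peroni, J.P. Wang, Darboux transformations and related non-Abelian integrable differential-difference systems of the derivative nonlinear Schrödinger type, Physica D **489** (2026) 135119.
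8. P.J. Olver, J.P. Wang, Classification of integrable one-component systems on associative algebras, Proc. London Math. Soc. **81** (2000) 566–586.
9. V. Novikov, J.P. Wang, Integrability of nonabelian differential-difference equations: the symmetry approach, arXiv:2404.02326.
10. V.E. Adler, V.V. Sokolov, Non-Abelian evolution systems with conservation laws, Math. Phys. Anal. Geom. **24** (2021) 7; arXiv:2008.09174.
11. S. Carillo, M. Lo Schiavo, C. Schiebold, Bäcklund transformations and non-Abelian nonlinear evolution equations: a novel Bäcklund chart, arXiv:1512.02386.
12. V.V. Sokolov, Symmetry approach to integrability and non-associative algebraic structures, arXiv:1711.10624.
13. L.A. Dickey, *Soliton Equations and Hamiltonian Systems*, 2nd ed., World Scientific, 2003.
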